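\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\setenumerate{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Bif}{Bif}
\DeclareMathOperator{\PLD}{PLD}
\DeclareMathOperator{\Spec}{Spec}

\title{The Euler Discriminant\\ is the Bifurcation Locus}
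\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Principal $A$-determinants and principal matroid determinants vanish where the Euler characteristic of a very affine variety drops. For an arbitrary family, this locus is called the Euler discriminant. We prove that a smooth family of very affine varieties with nonzero generic Euler characteristic is a fiber bundle exactly over the complement of its Euler discriminant. This holds in every dimension and with no condition at infinity. We then split the Euler discriminant of a family of hypersurfaces into its components, and prove the conjecture of Fevola, Mizera and Telen on principal Landau determinants whenever the Newton polytope is full-dimensional. We also extend the theorem of Suzuki and H\`a--L\^e to Laurent polynomial maps in any number of variables.
\end{abstract}

\tableofcontents

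\section{Introduction}

A discriminant should tell us for which parameters a family of varieties changes its shape. For Laurent polynomials with fixed support $A$ and independent coefficients, this is achieved by the principal $A$-determinant $E_A$ of Gelfand, Kapranov and Zelevinsky \cite{GKZ}. Its factors are indexed by the faces of the Newton polytope. By work of Esterov \cite{Est}, its zero locus is both the set where the Euler characteristic of the hypersurface changes and the set where the family fails to be a fiber bundle.

Matsubara-Heo and Telen \cite{MT} constructed an analogue for hyperplane sections of a reciprocal linear space. Their \emph{principal matroid determinant} $E_L$ again detects the change of the Euler characteristic, and Briand, Kayser and Weigert \cite{BKW} determined its complete factorization. However, in many applications the coefficients are not independent. The families attached to Feynman integrals, for instance, typically lie entirely inside the zero locus of $E_A$ \cite{FMT}. The notion that survives for an arbitrary family $(U_s)_{s\in S}$ of very affine varieties is the \emph{Euler discriminant} $\nabla_\chi\subseteq S$, the locus where $\chi(U_s)$ is not generic \cite{Est,FMT,TW}. It is now used to compute Landau singularities \cite{CCG}.

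Two features of the toric theory have remained open in this generality, and both are raised in the introduction of \cite{MH}. The first is the relation between $\nabla_\chi$ and the \emph{bifurcation locus}, where the family is not a fiber bundle: can the topology change while the Euler characteristic stays the same? The second is to isolate the components of $\nabla_\chi$. Here it was not even known that the natural face-by-face candidates, which form the \emph{principal Landau determinant}, lie in $\nabla_\chi$; this is \cite[Conjecture 3.6]{FMT}. Our main theorem answers the first question for smooth families. These include all families of hypersurface complements, however singular the hypersurfaces are.

\begin{theorem}\label{thm:main}
Let $S$ be a smooth irreducible complex variety, and let $\UU\subseteq(\CC^\times)^n\times S$ be an irreducible closed subvariety such that the projection $\pi\colon\UU\to S$ is smooth. Assume that the general fiber has nonzero Euler characteristic. For $s\in S$, the following are equivalent.
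\begin{enumerate}
\item The fiber $U_s$ has the same Euler characteristic as the general fiber.
\item Over a neighborhood of $s$, unit tangent vectors of $S$ lift to $\UU$ with uniformly bounded length in the metric $\sum_i|dx_i/x_i|^2$.
\item Over a neighborhood of $s$, the map $\pi$ is a trivial real analytic fiber bundle.
\item Over a neighborhood of $s$, the map $\pi$ is a trivial topological fiber bundle.
\end{enumerate}
In particular, the bifurcation locus equals the Euler discriminant. It is empty or of pure codimension one.
\end{theorem}

Thus a single integer controls the diffeomorphism type of the fibers. It also follows that for every local system on $\UU$ the twisted homology groups of the fibers form local systems on $S\setminus\nabla_\chi$. The theorem fails for affine families, and it fails when the generic Euler characteristic is zero (Example~\ref{ex:sharp}). The estimate (ii) also answers the second question.

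\begin{theorem}\label{thm:split}
Let $X$ be a very affine variety with a sch\"on compactification $\overline X$, such as a torus or the complement of an essential hyperplane arrangement. Let $f$ be a regular function on $X\times S$ with $\chi(X\setminus V(f_s))\ne0$ for general $s$. Let $\JJ$ be the ideal sheaf on $\overline X\times S$ generated by $f$ and its logarithmic derivatives along $\overline X$. Then
\[
\nabla_\chi=\bigcup_Y \operatorname{pr}_S(Y),
\]
where $Y$ ranges over the supports of those irreducible components of the normal cone of $\JJ$ which do not dominate $S$. Furthermore, \textup{\cite[Conjecture 3.6]{FMT}} holds whenever the Newton polytope is full-dimensional.
\end{theorem}

The terms in this statement are defined in Section~\ref{sec:split}. The condition on the Newton polytope excludes only the case in which all Euler characteristics vanish (Remark~\ref{rem:scaleless}).

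The closest earlier result is due to Matsubara-Heo \cite[Theorem 1.1]{MH}. He proved that $\nabla_\chi$ has pure codimension one and that it is the singular locus of the hypergeometric system of the family for generic exponents. That the drop locus is closed was shown in \cite{TW}. Local triviality was known under Newton nondegeneracy \cite{Est}. For polynomials on $\CC^n$, the Euler characteristic detects bifurcation at regular values when $n=2$ \cite{Suz,HL} or when the singularities at infinity are isolated \cite{Par}. For general affine families it does not, see \cite{JT}.

The proof of Theorem~\ref{thm:main} uses the critical points of $\sum u_i\log x_i$ on the fibers, and the differential $\sigma$ of the critical value with respect to $s$. It has three steps.
\begin{enumerate}[label=(\arabic*)]
\item In Section~\ref{sec:generic} we show that (ii) is equivalent to a bound $|\sigma|\le C|u|$, and that this bound holds over a dense open subset of $S$.
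\item In Section~\ref{sec:extend} we deduce that $\sigma$ satisfies monic equations whose coefficients have poles that do not depend on $u$. If no critical point is lost at $s$ for one general $u$, then there is no pole at $s$. The bound then holds near $s$ for \emph{all} $u$.
\item In Section~\ref{sec:integrate} we integrate the bounded lifts to a trivialization.
\end{enumerate}
The variety of critical points that we use is the one in \cite{MH}, and the count of its fibers comes from \cite{FK,Huh}. Condition (ii) is the Malgrange condition for the invariant metric of the torus, and step (3) is standard, see \cite{Rab}. Step (2) is the main point. It is a global counterpart of the theorems of L\^e--Saito \cite{LS} and Teissier \cite{Tei}, which derive integral dependence from the constancy of the Milnor number.

Section~\ref{sec:prelim} fixes the notation and recalls integral dependence. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:split} in Section~\ref{sec:split}. In Section~\ref{sec:other} we turn to families with singular fibers, namely the hypersurfaces themselves and the fibers of Laurent polynomial maps.

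\section{Preliminaries}\label{sec:prelim}

All varieties are defined over $\CC$. The words ``neighborhood'' and ``near'' refer to the classical topology, and ``general'' and ``dense open'' to the Zariski topology. We often use two facts about a rational function on a normal variety. Its polar locus has pure codimension one, and it is regular at a point as soon as its restriction to a dense open set is bounded near that point.

\subsection{Very affine families}

Let $T=(\CC^\times)^n$. We write tangent vectors of $T$ as $\xi=\sum_i\xi_i\,x_i\partial/\partial x_i$, and let $|\xi|$ be the Euclidean norm of $(\xi_1,\dots,\xi_n)$. This metric on $T$ is complete. For $u\in\CC^n$ put
\[
\omega_u=\sum_{i=1}^n u_i\frac{dx_i}{x_i},\qquad\text{so that}\qquad \omega_u(\xi)=u\cdot\xi=\sum_iu_i\xi_i .
\]
The base $S$ is always a smooth irreducible variety of dimension $b$ with a Hermitian metric. Our estimates are local on $S$, so the choice of this metric plays no role.

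\begin{definition}
A \emph{very affine family} is a smooth irreducible closed subvariety $\UU\subseteq T\times S$ whose projection $\pi\colon\UU\to S$ is dominant. It is \emph{submersive} if $\pi$ is a smooth morphism; empty fibers are allowed. We write
\[
d=\dim\UU-b,\qquad U_s=\pi^{-1}(s),\qquad \chi_s=(-1)^d\chi(U_s).
\]
The function $s\mapsto\chi_s$ is constructible \cite[Corollaire 5.1]{Ver}, and $\chi^*$ denotes its generic value. The \emph{Euler discriminant} $\nabla_\chi$ is the closure of $\{s\mid\chi_s\neq\chi^*\}$. The \emph{bifurcation locus} $\Bif(\pi)$ is the set of points with no neighborhood over which $\pi$ is a trivial topological fiber bundle.
\end{definition}

The set $\Bif(\pi)$ is closed in the classical topology and contains $\{s\mid\chi_s\ne\chi^*\}$. Hence $\nabla_\chi\subseteq\Bif(\pi)$. The Euler characteristic enters our arguments through the following result.

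\begin{theorem}[{\cite[Theorem 1.3]{FK}, \cite[Theorem 1]{Huh}}]\label{thm:huh}
Let $U\subseteq T$ be smooth, closed and of pure dimension $d$. For general $u\in\CC^n$, the form $\omega_u|_U$ has exactly $(-1)^d\chi(U)$ zeros, and all of them are nondegenerate.
\end{theorem}

Nondegenerate zeros persist when $u$ is perturbed. Therefore $\chi(U)\neq0$ if and only if some $\omega_u|_U$ has a nondegenerate zero.

The main examples are hypersurface complements. Let $X\subseteq T$ be smooth, irreducible and closed, and let $f\neq0$ be a regular function on $X\times S$. Then
\begin{equation}\label{eq:Uf}
\UU_f=\{(x,y,s)\in X\times\CC^\times\times S\mid y=f(x,s)\}
\end{equation}
is a submersive very affine family in the torus $T\times\CC^\times$. Its fibers are the varieties $X\setminus V(f_s)$, where $f_s=f(\,\cdot\,,s)$. For these families, the hypothesis $\chi^*\ne0$ is easy to check.

\begin{lemma}\label{lem:nonzero}
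Let $g\ne0$ be a regular function on $X$.
\begin{enumerate}
\item If $\chi(X)\ne0$, then $\chi(X\setminus V(g))\ne0$.
\item If $X=T$, then $\chi(T\setminus V(g))\ne0$ if and only if the Newton polytope of $g$ has dimension $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The pairs $(x,u)$ such that $\omega_u|_X$ vanishes at $x$ form a vector bundle over $X$. Nondegeneracy is an open condition on this irreducible variety. So if some $\omega_u|_X$ has a nondegenerate zero, then some $\omega_u|_X$ has one outside $V(g)$.

(ii) If the dimension is less than $n$, then $T\setminus V(g)$ has a factor $\CC^\times$. Suppose it equals $n$, and fix a real weight vector $w$ with $\QQ$-linearly independent entries. After dividing $g$ by its term of lowest weight, we have an expansion $\log g=\sum_ac_ax^a$ which converges on a nonempty open set. Its exponents span $\QQ^n$, because $g=\exp(\log g)$. They have distinct weights, and only finitely many weights lie below any given bound. By the Cauchy--Binet formula, the Hessian determinant of $\log g$ in the coordinates $\log x_i$ is
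\[
\sum_{\{a_1,\dots,a_n\}}\det(a_1,\dots,a_n)^2\,c_{a_1}\cdots c_{a_n}\,x^{a_1+\dots+a_n}.
\]
Among the bases of $\QQ^n$ consisting of exponents, the greedy basis is the only one of minimal total weight. So this series is nonzero. A point where it does not vanish is a nondegenerate zero of $dg/g-\omega_u$ for a suitable $u$.
\end{proof}

\begin{example}\label{ex:matroid}
Let $L\subseteq\PP^n$ be a linear space with connected loopless matroid $M$, and identify $T$ with the torus of $\PP^n$ by setting $x_0=1$. Take $X=L\cap T$ and $f=\sum_{i=0}^nz_i/x_i$. By \cite[Theorem 1.2(4)]{MT}, the Euler discriminant is $V(E_L)$. Moreover, $|\chi(X)|$ is the beta invariant of $M$, which is positive. By Lemma~\ref{lem:nonzero}, our theorems therefore apply to every family of coefficients $z\colon S\to\CC^{n+1}$ with $f\neq0$, including those on which $E_L$ vanishes identically.
\end{example}

\subsection{Integral dependence}\label{sec:intdep}

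Let $R$ be the coordinate ring of a smooth irreducible affine variety $Z$, and let $J=(g_1,\dots,g_m)$ be a nonzero ideal. The extended Rees algebra is
\[
A=R[\tau,\,g_1/\tau,\dots,g_m/\tau]\subseteq R[\tau^{\pm1}],
\]
and $\Spec(A/\tau A)$ is the \emph{normal cone} of $J$. The images in $Z$ of its irreducible components are closed, and are called the \emph{distinguished varieties} of $J$ \cite[Section 6.1]{Ful}. Their union is $V(J)$, so every irreducible component of $V(J)$ is distinguished. The construction commutes with restriction to open subsets, and hence applies to ideal sheaves.

Let $\widetilde A$ be the normalization of $A$. The irreducible components of $\{\tau=0\}\subseteq\Spec\widetilde A$ have dimension $\dim Z$. Each of them maps finitely onto a component of the normal cone, and every component of the normal cone arises in this way. We say that $h\in R$ is \emph{integral over $J$} if $h/\tau\in\widetilde A$. We recall the classical analytic criterion.

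\begin{lemma}\label{lem:intdep}
A function $h\in R$ is integral over $J$ if and only if every point of $Z$ has a neighborhood on which $|h|\le C\max_i|g_i|$ for some constant $C$.
\end{lemma}

\begin{proof}
The inequality makes $h/\tau$ locally bounded on the normal variety $\Spec\widetilde A$, and hence regular. Conversely, $A$ is graded by the powers of $\tau$, so a monic equation for $h/\tau$ over $A$ can be chosen homogeneous. It then reads $h^k+a_1h^{k-1}+\dots+a_k=0$ with $a_i\in J^i$, which implies the inequality.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Fix a very affine family $\pi\colon\UU\to S$. We do not yet assume that it is submersive. Consider
\[
\Lambda=\{(p,u,\sigma)\mid p\in\UU,\ u\in\CC^n,\ \sigma\in T^*_{\pi(p)}S,\ \ \omega_u=\pi^*\sigma\text{ on }T_p\UU\}.
\]
Up to the sign of $\sigma$, this is the conormal bundle of $\UU$ in $T\times S$. It is therefore smooth and irreducible of dimension $n+b$. If $\pi$ is smooth at $p$, then a covector $\sigma$ with $(p,u,\sigma)\in\Lambda$ exists if and only if $p$ is a zero of $\omega_u$ on its fiber, and in that case $\sigma$ is unique.

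\begin{definition}
The family is \emph{tame} at $s\in S$ if there are a neighborhood $\Omega$ of $s$ and a constant $C$ such that $|\sigma|\le C|u|$ for all $(p,u,\sigma)\in\Lambda$ with $\pi(p)\in\Omega$. We write $K(\pi)$ for the set of points at which the family is not tame.
\end{definition}

The next two examples show the mechanism of the proof and the role of the hypotheses.

\begin{example}
Embed $U_s=\CC\setminus\{0,1,s\}$ in $(\CC^\times)^3$ by $(x,x-1,x-s)$. Then $\chi^*=2$ and $\nabla_\chi=\{0,1\}$. The variety $\Lambda$ is given by
\[
\frac{u_1}{x}+\frac{u_2}{x-1}+\frac{u_3}{x-s}=0,\qquad \sigma=-\frac{u_3}{x-s}.
\]
For every $s\notin\nabla_\chi$, a critical point $x$ escapes to infinity when $u_1+u_2+u_3\to0$. But eliminating $x$ gives
\[
s(s-1)\,\sigma^2-\bigl((u_1+u_3)(s-1)+(u_2+u_3)s\bigr)\,\sigma+u_3(u_1+u_2+u_3)=0.
\]
The leading coefficient does not involve $u$, and it is the equation of $\nabla_\chi$. So the family is tame away from $\nabla_\chi$.
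\end{example}

\begin{example}\label{ex:sharp}
The very affine varieties $\CC^\times\times(\CC\setminus\{0,1,s\})$ all have Euler characteristic $0$, but their first Betti number drops at $s=0,1$. A similar example appears in \cite[Section 2]{TW}. The smooth affine surfaces $\{(xy-1)(sx-1)\ne0\}\subseteq\CC^2$ all have Euler characteristic $1$, but their first Betti number drops from $2$ to $1$ at $s=0$.
\end{example}

\subsection{A bound for general parameters}\label{sec:generic}

We first check that tameness is condition (ii) of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:lift}
For $p\in\UU$ and $C\geq0$, the following are equivalent.
\begin{enumerate}
\item We have $|\sigma|\le C|u|$ whenever $(p,u,\sigma)\in\Lambda$.
\item Every $\eta\in T_{\pi(p)}S$ has a lift $(\xi,\eta)\in T_p\UU$ with $|\xi|\le C|\eta|$.
\end{enumerate}
\end{lemma}

\begin{proof}
A triple $(p,u,\sigma)$ lies in $\Lambda$ if and only if $u\cdot\xi=\sigma(\eta)$ for all $(\xi,\eta)\in T_p\UU$. So (ii) implies (i).

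Assume (i). The case $u=0$ shows that $d\pi_p$ is surjective. Let $(\xi,\eta)$ be the lift of $\eta$ for which $\xi$ is orthogonal to $\ker d\pi_p\subseteq\CC^n$. The complex conjugate $u=\bar\xi$ annihilates $\ker d\pi_p$, so $(p,u,\sigma)\in\Lambda$ for some $\sigma$. Then $|\xi|^2=\sigma(\eta)\le C|\xi||\eta|$.
\end{proof}

\begin{lemma}\label{lem:generic}
The family is tame at every point of a dense open subset $S^\circ\subseteq S$.
\end{lemma}

\begin{proof}
We may assume that $S$ is affine. By resolution of singularities, $\UU$ is the complement of a simple normal crossing divisor $D$ in a smooth variety $\overline\UU$ which is proper over $S$. By generic smoothness, $\overline\UU$ and all intersections of components of $D$ are smooth over a dense open subset $S^\circ$.

Near any point of $\overline\UU$ over $S^\circ$, local coordinates $s_1,\dots,s_b$ of $S$ therefore extend to coordinates $(y,s)$ in which $D=\{y_1\cdots y_r=0\}$. Each $x_i$ is invertible on $\UU$, so it is a unit times a Laurent monomial in $y_1,\dots,y_r$. Hence the functions $\partial\log x_i/\partial s_j$ are holomorphic across $D$. This says that the lifts $\partial/\partial s_j$ have bounded length near the given point. Since $\overline\UU$ is proper over $S$, finitely many such charts cover all fibers near a given $s\in S^\circ$. Now apply Lemma~\ref{lem:lift}.
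\end{proof}

\subsection{Extending the bound}\label{sec:extend}

We study $\sigma$ through the following map between smooth irreducible varieties of the same dimension:
\[
\gamma\colon\Lambda\to S\times\CC^n,\qquad (p,u,\sigma)\mapsto(\pi(p),u).
\]
Choose a dense open subset $W\subseteq S\times\CC^n$ over which $\gamma$ is finite and \'etale, of degree $N\ge0$.

\begin{lemma}\label{lem:etale}
Suppose that $\pi$ is smooth at every point of $U_s$. For general $u$, the fiber $\gamma^{-1}(s,u)$ consists of $\chi_s$ points, and $\gamma$ is \'etale at each of them. Moreover, $\chi_s\le\chi^*=N$.
\end{lemma}

\begin{proof}
The fiber $\gamma^{-1}(s,u)$ is the set of zeros of $\omega_u|_{U_s}$, so the count follows from Theorem~\ref{thm:huh}. The map $\Lambda\to S$ is smooth along its fiber $\Lambda_s$, which is thus smooth of dimension $n$. By generic smoothness, $\Lambda_s\to\CC^n$ is \'etale over a general $u$. Hence $\gamma$ is \'etale over $(s,u)$.

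For general $s$ the hypothesis of the lemma holds and $W$ meets $\{s\}\times\CC^n$. This gives $N=\chi^*$. For the given $s$, the $\chi_s$ points extend to disjoint holomorphic sections of $\gamma$ near $(s,u)$. As $W$ is dense, we get $\chi_s\le N$.
\end{proof}

The remaining statements of this subsection are local on $S$. So we assume that $S$ is affine with \'etale coordinates $s_1,\dots,s_b$, and write $\sigma=\sum_j\sigma_j\,ds_j$. The $\sigma_j$ are regular functions on $\Lambda$. For $(s,u)\in W$ define
\begin{equation}\label{eq:charpoly}
P_j(\lambda)=\prod_{q\in\gamma^{-1}(s,u)}\bigl(\lambda-\sigma_j(q)\bigr)=\lambda^N+c_{j1}(s,u)\lambda^{N-1}+\dots+c_{jN}(s,u).
\end{equation}
The coefficients $c_{jk}$ are regular on $W$, and hence rational on $S\times\CC^n$.

\begin{proposition}\label{prop:poles}
Assume that $\chi^*\ne0$. Then the union of the polar loci of the $c_{jk}$ equals $K(\pi)\times\CC^n$. In particular, $K(\pi)$ is Zariski closed, and it is empty or of pure codimension one.
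\end{proposition}

\begin{proof}
Let $\Pi$ be the union of the polar loci. If the family is tame at $s$, then by \eqref{eq:charpoly} the $c_{jk}$ are bounded near $(s,u)$ for every $u\in\CC^n$. Together with Lemma~\ref{lem:generic}, this gives
\[
\Pi\subseteq K(\pi)\times\CC^n\subseteq(S\setminus S^\circ)\times\CC^n.
\]
Since $\Pi$ has pure codimension one, it is a union of irreducible components of the right hand side. Hence $\Pi=H\times\CC^n$ for a hypersurface $H\subseteq K(\pi)$, possibly empty.

It remains to show that the family is tame on $S\setminus H$. Over this open set,
\[
\sigma_j^N+(c_{j1}\circ\gamma)\,\sigma_j^{N-1}+\dots+c_{jN}\circ\gamma
\]
is a regular function on $\Lambda$. It vanishes on $\gamma^{-1}(W)$, which is nonempty because $N>0$. As $\Lambda$ is irreducible, it vanishes identically. The roots of a monic polynomial are bounded in terms of its coefficients. So $\sigma$ is bounded on the part of $\Lambda$ where $|u|\le1$ and $\pi(p)$ lies in a given compact subset of $S\setminus H$. The fibers of $\Lambda\to\UU$ are vector spaces, so rescaling $(u,\sigma)$ gives $|\sigma|\le C|u|$ over this compact set.
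\end{proof}

\begin{corollary}\label{cor:tame}
Let $\pi$ be submersive. If $\chi_s=\chi^*\neq0$, then the family is tame at $s$.
\end{corollary}

\begin{proof}
Take $u$ as in Lemma~\ref{lem:etale}. Then $\gamma$ has $N$ disjoint holomorphic sections near $(s,u)$, and these exhaust the fibers over nearby points of $W$. So all $c_{jk}$ are bounded near $(s,u)$. By Proposition~\ref{prop:poles}, we have $s\notin K(\pi)$.
\end{proof}

\subsection{Integrating the bound}\label{sec:integrate}

\begin{proposition}\label{prop:flow}
If the family is tame at $s_0$, then $\pi$ is a trivial real analytic fiber bundle over a neighborhood of $s_0$.
\end{proposition}

\begin{proof}
Identify a small neighborhood of $s_0$ with a ball $\Omega\subseteq\CC^b$ centered at $s_0=0$. By Lemma~\ref{lem:lift}, $\pi$ is a submersion over $\Omega$. For $\eta\in\CC^b$ and $p\in\pi^{-1}(\Omega)$, let $v_\eta(p)=(\xi,\eta)$ be the lift with $\xi$ orthogonal to $\ker d\pi_p$. It depends real analytically on $(p,\eta)$. It is also the shortest lift, so $|\xi|\le C|\eta|$.

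An integral curve of $v_\eta$ which starts over $s$ lies over $t\mapsto s+t\eta$. Its component in $T$ has speed at most $C|\eta|$, and therefore stays in a compact set during any bounded time. As $\UU$ is closed in $T\times S$, the curve exists as long as $s+t\eta\in\Omega$.

Define $\Phi\colon U_0\times\Omega\to\pi^{-1}(\Omega)$ by letting $\Phi(x,s)$ be the image of $(x,0)$ under the time-one flow of $v_s$. This map is real analytic and commutes with the projections to $\Omega$. The time-one flow of $v_{-s}=-v_s$ provides a real analytic inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lift}, condition (ii) says that the family is tame at $s$. So (i) implies (ii) by Corollary~\ref{cor:tame}, and (ii) implies (iii) by Proposition~\ref{prop:flow}. Clearly (iii) implies (iv). Finally (iv) implies (i), because every neighborhood of $s$ contains general points. Therefore
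\[
\{s\mid\chi_s\ne\chi^*\}=K(\pi)=\Bif(\pi).
\]
By Proposition~\ref{prop:poles} this set is closed, and it is empty or of pure codimension one.
\end{proof}

The theorem can be applied again inside $\nabla_\chi$. In this way the Euler stratifications of \cite{TW}, for instance that of $V(E_L)$ in Example~\ref{ex:matroid}, become stratifications by diffeomorphism type.

\begin{corollary}
Let $\pi$ be a submersive very affine family whose nonempty fibers are connected. Let $\Sigma\subseteq S$ be a connected locally closed subvariety, possibly singular, on which $\chi_s$ is a nonzero constant. Then all fibers over $\Sigma$ are diffeomorphic.
\end{corollary}

\begin{proof}
It suffices to treat each irreducible component of $\Sigma$. Pull the family back to a resolution of this component. The new total space is smooth and connected, hence irreducible. By Theorem~\ref{thm:main}, it is a real analytic fiber bundle over a connected base.
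\end{proof}

\section{Splitting the Euler discriminant}\label{sec:split}

In this section $X\subseteq T$ is smooth, irreducible and closed of dimension $d$, and $f\ne0$ is a regular function on $X\times S$. The symbols $\chi^*$ and $\nabla_\chi$ refer to the family $\UU_f$ from \eqref{eq:Uf}. We write $d_xf$ and $d_sf$ for the differentials of $f$ along $X$ and $S$.

\subsection{The Landau ideal}

\begin{lemma}\label{lem:ineq}
The family $\UU_f$ is tame at $s_0$ if and only if there are a neighborhood $\Omega$ of $s_0$ and a constant $C$ such that
\begin{equation}\label{eq:ineq}
|d_sf|\le C\bigl(|f|+|d_xf|\bigr)\qquad\text{on }X\times\Omega.
\end{equation}
\end{lemma}

\begin{proof}
At a point where $f\ne0$, a lift of $\eta$ to $\UU_f$ is a pair $(\xi,a)\in T_xX\times\CC$ with
\begin{equation}\label{eq:lift}
af-d_xf(\xi)=d_sf(\eta).
\end{equation}
The shortest solution has length $|d_sf(\eta)|/(|f|^2+|d_xf|^2)^{1/2}$. By Lemma~\ref{lem:lift}, tameness is equivalent to \eqref{eq:ineq} on the set where $f\neq0$. This set is dense, so the inequality extends by continuity.
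\end{proof}

By a \emph{sch\"on compactification} of $X$ we mean a smooth complete variety $\overline X\supseteq X$ with simple normal crossing boundary $D$, such that the forms $dx_i/x_i$ generate $\Omega^1_{\overline X}(\log D)$. Smooth complete toric varieties and wonderful compactifications of essential arrangements are examples, see \cite{Tev,Huh}. Fix such a compactification, and a divisor $D_f$ supported on $D$ such that $f$ extends to a section of $\OO(D_f)$ on $\overline X\times S$.

Cover $\overline X$ by affine charts with \'etale coordinates $y_1,\dots,y_d$ in which $D=\{y_1\cdots y_r=0\}$ and $D_f$ is the divisor of a Laurent monomial $y^m$ in $y_1,\dots,y_r$. On such a chart, $g=y^mf$ is regular. Put
\begin{equation}\label{eq:theta}
\theta_i=y_i\,\partial/\partial y_i\quad(i\le r),\qquad\theta_i=\partial/\partial y_i\quad(i>r).
\end{equation}

\begin{definition}
The \emph{Landau ideal} $\JJ$ of $f$ is the ideal sheaf on $\overline X\times S$ which is given on these charts by $(g,\theta_1g,\dots,\theta_dg)$.
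\end{definition}

The local ideals glue, because they contain $g$ and the $\theta_i$ form a frame of the logarithmic tangent bundle.

\begin{lemma}\label{lem:tameint}
Let $S'\subseteq S$ be an affine open subset with \'etale coordinates $s_1,\dots,s_b$. Then $\UU_f$ is tame at all points of $S'$ if and only if, on every chart of $\overline X\times S'$, all $\partial g/\partial s_j$ are integral over $\JJ$.
\end{lemma}

\begin{proof}
Since the $dx_i/x_i$ generate $\Omega^1_{\overline X}(\log D)$, the metric of $X$ extends to a Hermitian metric on the logarithmic tangent bundle of $\overline X$. Moreover, $\theta_ig-y^m\theta_if$ is a constant multiple of $g$. So near any point of $\overline X\times S'$, the inequality \eqref{eq:ineq} is equivalent to
\begin{equation}\label{eq:ineqg}
\max_j|\partial g/\partial s_j|\le C'\max\bigl(|g|,|\theta_1g|,\dots,|\theta_dg|\bigr).
\end{equation}
The claim follows from Lemmas~\ref{lem:intdep} and~\ref{lem:ineq}, as $\overline X$ is compact.
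\end{proof}

The next lemma turns this into a statement about the normal cone. Its proof is a logarithmic version of the principle that limits of Lagrangian varieties are Lagrangian, compare \cite{Sab}.

\begin{lemma}\label{lem:lagr}
Let $Z$ and $S$ be smooth irreducible affine varieties with \'etale coordinates $y_1,\dots,y_d$ and $s_1,\dots,s_b$, and define the $\theta_i$ by \eqref{eq:theta}. Let $g\ne0$ be regular on $Z\times S$, and let $J=(g,\theta_1g,\dots,\theta_dg)$. If all $\partial g/\partial s_j$ are integral over $J$, then every distinguished variety of $J$ dominates $S$.
\end{lemma}

\begin{proof}
Replace $Z$ by $\CC^\times\times Z$, with new coordinate $y_0$. This multiplies the normal cone by $\CC^\times$. Put $\theta_0=y_0\,\partial/\partial y_0$ and $F=y_0g$. Then $J=(\theta_0F,\dots,\theta_dF)$, and all $\partial F/\partial s_j$ are integral over $J$. In the notation of Section~\ref{sec:intdep}, the functions
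\[
p_i=\frac{\theta_iF}{\tau}\quad(0\le i\le d),\qquad q_j=\frac{1}{\tau}\frac{\partial F}{\partial s_j}\quad(1\le j\le b)
\]
are regular on $\Spec\widetilde A$. Let $E$ be an irreducible component of $\{\tau=0\}$. It has dimension $d+1+b$, and we must show that it dominates $S$.

Work near a general point $e\in E$, where $E$ and $\Spec\widetilde A$ are smooth. Choose a local equation $t$ of $E$ such that $\tau$ is a power of $t$. For $0\le i\le r$, write $y_i=t^{w_i}\exp(z_i)$ with $w_i\ge0$ and $z_i$ holomorphic. For $i>r$, put $z_i=y_i$. On a level set $\{t=c\}$ with $c\ne0$, the function $\tau$ is a nonzero constant, and
\[
\sum_ip_i\,dz_i+\sum_jq_j\,ds_j=d(F/\tau).
\]
So the form $\sum_idp_i\wedge dz_i+\sum_jdq_j\wedge ds_j$ vanishes on these level sets. By continuity it vanishes on $E=\{t=0\}$.

The map $(y,s,p)$ has finite fibers on $E$, because $A/\tau A$ is generated over $R$ by the $p_i$. So it is an immersion at $e$. On $E$, each $y_i$ equals $0$, $\exp(z_i)$ or $z_i$. Hence $(z,s,p)$ is an immersion at $e$ as well. It follows that the differential of $(z,s,p,q)$ maps $T_eE$ onto a Lagrangian subspace $\mathcal L\subseteq\CC^{2(d+1+b)}$, and that $\mathcal L$ contains no nonzero vector of the form $(0,0,0,\kappa)$.

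Suppose that $E$ does not dominate $S$. Then $\sum_j\kappa_j\,ds_j$ vanishes on $T_eE$ for some $\kappa\ne0$. The vector $(0,0,0,\kappa)$ is then symplectically orthogonal to $\mathcal L$, and so it lies in $\mathcal L$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of the formula in Theorem~\ref{thm:split}]
By Theorem~\ref{thm:main}, the family $\UU_f$ is tame exactly on $S\setminus\nabla_\chi$. Let $Y$ be a distinguished variety of $\JJ$ whose image is not contained in $\nabla_\chi$. Then $Y$ meets a chart lying over $S\setminus\nabla_\chi$. By Lemmas~\ref{lem:tameint} and~\ref{lem:lagr}, it dominates $S$. This proves the inclusion ``$\supseteq$''.

For the other inclusion, remove from $S$ the images of the non-dominant distinguished varieties. These images are closed, since $\overline X$ is complete. We must show that the family is now tame everywhere. On a chart, consider the function $\tau^{-1}\partial g/\partial s_j$ on $\Spec\widetilde A$. It is regular where $\tau\neq0$. By Lemmas~\ref{lem:generic} and~\ref{lem:tameint}, it is also regular over $S^\circ$. Every component of $\{\tau=0\}$ dominates $S$, so none of them can be a pole. Hence the function is regular, and Lemma~\ref{lem:tameint} applies.
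\end{proof}

Since $\nabla_\chi$ has pure codimension one, its irreducible components are exactly the images of distinguished varieties that are hypersurfaces in $S$.

\subsection{Principal Landau determinants}

Let $X=T$, so that $f=\sum_ac_a(s)x^a$ is a Laurent polynomial whose coefficients are regular functions on $S$. Let $P$ be its Newton polytope for general $s$. For a face $Q$ of $P$, including $Q=P$, put $f_Q=\sum_{a\in Q}c_a(s)x^a$ and
\[
Y_Q=\{(x,s)\in T\times S\mid f_Q=0,\ d_xf_Q=0\}.
\]
Project each irreducible component of each $Y_Q$ to $S$ and take the closure. Let $\PLD(f)$ be the union of those closures that have codimension one.

In \cite[Definition 3.5]{FMT}, $f$ is the sum of the two Symanzik polynomials of a Feynman diagram, $S$ is a linear subspace of the kinematic space, and the principal Landau determinant is the reduced equation of $\PLD(f)$. In that setting, \cite[Conjecture 3.6]{FMT} states that $\PLD(f)\subseteq\nabla_\chi$. The following result therefore completes the proof of Theorem~\ref{thm:split}.

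\begin{theorem}\label{thm:pld}
Assume that $\dim P=n$. For every face $Q$, each irreducible component of $Y_Q$ either dominates $S$ or maps into $\nabla_\chi$. In particular, $\PLD(f)\subseteq\nabla_\chi$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nonzero} we have $\chi^*\ne0$. So by Theorem~\ref{thm:main} and Lemma~\ref{lem:ineq}, each point of $S\setminus\nabla_\chi$ has a neighborhood $\Omega$ such that
\[
|d_sf|\le C\Bigl(|f|+\sum_i\Bigl|x_i\frac{\partial f}{\partial x_i}\Bigr|\Bigr)\qquad\text{on all of }T\times\Omega.
\]
Choose an integer vector $w$ whose minimum $\mu$ on $P$ is attained exactly on $Q$. Substitute $t^{w_i}x_i$ for $x_i$, divide by $t^\mu$, and let $t\to0^+$. The limit is the same inequality for $f_Q$.

Thus, over any affine open subset of $S\setminus\nabla_\chi$ with \'etale coordinates, Lemma~\ref{lem:lagr} applies to $Z=T$ and $g=f_Q$. The zero set of $J$ is $Y_Q$, and its irreducible components are distinguished. So every component of $Y_Q$ which does not map into $\nabla_\chi$ dominates $S$.
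\end{proof}

\begin{remark}\label{rem:scaleless}
If $\dim P<n$, which is the scaleless case in physics, then all $\chi_s$ vanish and $\nabla_\chi$ is empty. The inclusion can then fail for trivial reasons, as it does for $f=x_1x_2(1-sx_1)$. In this case $f$ is, in suitable coordinates on $T$, a monomial times a Laurent polynomial in $\dim P$ variables. That polynomial has the same principal Landau determinant, and Theorem~\ref{thm:pld} applies to it.
\end{remark}

The inclusion in Theorem~\ref{thm:pld} can be strict, as observed in \cite{FMT}. Theorem~\ref{thm:split} accounts for all missing components.

\begin{example}
Let $f=(y-1)^2-a^2(a-s)$, where $a=x-1$. This is a nodal cubic which acquires a cusp at $s=0$. On the torus, the Landau ideal is
\[
\JJ=\bigl(y-1,\ a^2(a-s),\ a(3a-2s)\bigr).
\]
Its zero set $\{(1,1)\}\times\CC$ dominates $S=\CC$. For the proper faces $Q$, the set $Y_Q$ has no point over $s=0$. Hence $0\notin\PLD(f)$. On the other hand, along the curve $y=1$, $3a=2s$, the ideal $\JJ$ vanishes to order three, while $\partial f/\partial s=a^2$ vanishes only to order two. So the point $(1,1,0)$ is a distinguished variety, and $0\in\nabla_\chi$. Indeed, $\chi^*=5$ and $\chi_0=4$.
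\end{example}

\section{Other families}\label{sec:other}

We close with two kinds of families whose fibers may be singular. The first consists of the hypersurfaces $V_s=V(f_s)\subseteq X$ themselves, in terms of which $\nabla_\chi$ is defined in \cite{MT}. We keep the notation of Section~\ref{sec:split}, but no compactification is needed.

\begin{proposition}\label{prop:hyp}
Assume that $\chi(X\setminus V_s)\ne0$ for general $s$.
\begin{enumerate}
\item The homotopy type of $V_s$ is constant on $S\setminus\nabla_\chi$.
\item If the scheme $V_s$ is smooth for general $s$, then it is smooth for all $s\notin\nabla_\chi$, and the pairs $(X,V_s)$ form a locally trivial family over $S\setminus\nabla_\chi$.
\end{enumerate}
\end{proposition}

\begin{proof}
As $S\setminus\nabla_\chi$ is connected, we may work over a ball $\Omega$ centered at $0$ on which \eqref{eq:ineq} holds.

(ii) Apply Lemma~\ref{lem:lagr} on affine charts of $X$, with $r=0$. Over $S\setminus\nabla_\chi$, every component of $\{f=0,\ d_xf=0\}$ dominates $S$. By hypothesis there is no such component. So the shortest solution $(\xi,a)$ of \eqref{eq:lift} is real analytic and bounded on all of $X\times\Omega$. The derivative of $f$ along $(\xi,\eta)$ is $af$, so this vector field is tangent to $\{f=0\}$. Integrate it as in Proposition~\ref{prop:flow}.

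(i) Put $\rho=\sum_i(|x_i|^2+|x_i|^{-2})\ge2$, and for $s\in\Omega$ and $k\geq0$ let
\[
\NN_s(k)=\{x\in X\mid |f(x,s)|<\rho(x)^{-k}\}.
\]
Continuous semialgebraic functions on closed semialgebraic sets grow at most polynomially \cite[Proposition 2.6.2]{BCR}. Applied to $1/|f_s|$, this shows that every open semialgebraic neighborhood of $V_s$ contains some $\NN_s(k)$. Conversely, by \cite[Section 2]{DK}, every $\NN_s(k)$ contains an open semialgebraic neighborhood which deformation retracts onto $V_s$. We call such neighborhoods good.

Fix $s\in\Omega$. On $\{f\ne0\}\subseteq X\times\Omega$, the field $v_s=(\xi,s)$ of Proposition~\ref{prop:flow} satisfies $|\xi|\le C$ and $|v_s(f)|\le C|f|$. In time one, it changes $\log|f|$ by at most $C$ and $\log\rho$ by at most $2C$. So for each $k$ there is a $k'$ such that trajectories starting in $\{|f|\ge\rho^{-k}\}$ remain in $\{|f|\ge\rho^{-k'}\}$ for times of absolute value at most one.

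Multiply $\xi$ by a smooth cutoff function which is $1$ where $|f|\ge\rho^{-m}$ and $0$ near $\{f=0\}$. The resulting field is smooth and bounded on $X\times\Omega$. Its flow from $X\times\{0\}$ to $X\times\{s\}$ is a diffeomorphism $\Phi$ of $X$. If $m\ge k'$, then the trajectories above are unaffected by the cutoff, and hence
\[
\Phi(\NN_0(k'))\subseteq\NN_s(k),\qquad \NN_s(k')\subseteq\Phi(\NN_0(k)).
\]
We can therefore choose successively good neighborhoods $O_0,O_s,O_0',O_s'$ of $V_0$ and $V_s$, and then $m$ large, such that
\[
O_s'\subseteq\Phi(O_0')\subseteq O_s\subseteq\Phi(O_0).
\]
The composite of any two consecutive inclusions is a homotopy equivalence. So the middle inclusion is one too, and $V_0\simeq V_s$.
\end{proof}

The second kind consists of the fibers of a map $\varphi\colon X\to\CC^b$, for instance a tuple of Laurent polynomials. If $\varphi$ is dominant, then its graph is a very affine family, and $K(\varphi)$ is the set of critical and asymptotic critical values of $\varphi$ for the metric of $T$. The following is an analogue of the theorem of Suzuki and H\`a--L\^e in every dimension. Under a Newton nondegeneracy assumption, results of this type were obtained in \cite[Section 1.6]{Est}.

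\begin{theorem}\label{thm:maps}
Let $X\subseteq T$ be smooth, irreducible and closed, and let $\varphi\colon X\to\CC^b$ be a morphism whose general fiber has nonzero Euler characteristic. Then
\[
\Bif(\varphi)=K(\varphi)=\nabla_\chi,
\]
and this set is empty or a hypersurface. For $b=1$, a value is a bifurcation value if and only if the Euler characteristic of its fiber is not generic.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:flow} we have $\nabla_\chi\subseteq\Bif(\varphi)\subseteq K(\varphi)$. By Proposition~\ref{prop:poles}, the set $K(\varphi)$ is empty or a hypersurface. It remains to show that $K(\varphi)\subseteq\nabla_\chi$.

First let $b=1$, and consider the submersive family $\UU_f$ with $f=\varphi-s$. Its fibers have signed Euler characteristic $|\chi(X)|+\chi_s$, where $\chi_s$ refers to $\varphi$. Lemma~\ref{lem:etale} shows that $\chi_s\le\chi^*$ for all $s$, and this holds even if $\chi^*=0$. Suppose that $\chi_c=\chi^*\ne0$. By Corollary~\ref{cor:tame} and Lemma~\ref{lem:ineq}, we have $1\le C(|\varphi-s|+|d\varphi|)$ for $s$ near $c$. So $|d\varphi|\ge1/C$ on all fibers near $c$, and $c\notin K(\varphi)$ by Lemma~\ref{lem:lift}.

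For general $b$, let $H$ be a component of $K(\varphi)$. Choose linear coordinates on $\CC^b$ such that no coordinate direction is tangent to $H$ at its general point. By Proposition~\ref{prop:poles}, some $c_{jk}$ has a pole along $H\times\CC^n$, say with $j=1$. Let $c\in H$ be general, and let $\ell$ be the line through $c$ in the direction of $s_1$. This is a general line in that direction. Hence $X_\ell=\varphi^{-1}(\ell)$ is smooth of pure dimension $d+1$. Each of its components meets the open set where $\varphi$ is a submersion, so $s_1$ is nonconstant on each of them.

For general $u$, the restriction of $c_{1k}$ to $\ell\times\{u\}$ has a pole at $c$. So there is a sequence of points $(p,u,\sigma)\in\gamma^{-1}(W)$ with $p\in X_\ell$, $\varphi(p)\to c$ and $|\sigma_1|\to\infty$. We may assume that all these $p$ lie on one component $X'$ of $X_\ell$. Since $\omega_u=\sigma_1\,ds_1$ on $T_pX'$, the map $X'\to\ell$ is not tame at $c$. Each $p$ is a nondegenerate zero of $\omega_u$ on its fiber, so the general fiber of this map has nonzero Euler characteristic.

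By the case $b=1$, the signed Euler characteristic of the fibers of $X'\to\ell$ drops at $c$, and on the other components of $X_\ell$ it cannot increase. Thus $\chi_c<\chi^*$ for general $c\in H$, and $H\subseteq\nabla_\chi$.
\end{proof}

When the general hypersurface $V_s$ is singular, Proposition~\ref{prop:hyp} gives only its homotopy type, and we make no claim about its homeomorphism type. The question in \cite{MH} is posed for flat families of local complete intersections, and our results suggest the following remaining case.

\begin{question}
Let $\UU\subseteq T\times S$ be an irreducible closed local complete intersection which is flat over $S$. Suppose that the general fiber is smooth and has nonzero Euler characteristic. Is $\Bif(\pi)=\nabla_\chi$?
\end{question}

\end{document}
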